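\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ddj}{\dot\Delta_j}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{A short proof of global well-posedness and the incompressible limit
for the Navier--Stokes--Korteweg equations with large capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Song proved that the compressible Navier--Stokes--Korteweg equations are globally well
posed for large data in the critical Besov space, provided that the capillarity coefficient
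$\kappa$ is large and the limiting incompressible flow is global. We give a simpler proof.
After a shift of the velocity, one product inequality controls the whole nonlinearity, and
the bootstrap involves a single norm. The argument includes the local theory, and it doubles
the exponent in the convergence rate of the incompressible part.
\end{abstract}

\section{Introduction}

In the diffuse interface description of van der Waals and Korteweg, the density $\rho>0$ and
the velocity $u$ of a viscous capillary fluid in $\R^d$, $d\ge2$, satisfy
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)
=\mathcal Au+\kappa\rho\nabla\big(m(\rho)\Delta\rho+\tfrac12m'(\rho)|\nabla\rho|^2\big).
\end{aligned}\right.
\end{equation}
Here $\mathcal Au=\div(\mu(\nabla u+\nabla u^T))+\nabla(\lambda\div u)$. The functions
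$P,\mu,\lambda$ and $m>0$ depend smoothly on $\rho$, and $\kappa>0$ is the capillarity
coefficient. We consider initial data that approach $(1,0)$ at infinity.

Small global solutions in critical Besov spaces were constructed by Danchin and Desjardins
\cite{DD}; see \cite{CDX,CK} for analyticity and decay. Large strong solutions are known
when viscosity and capillarity obey special algebraic relations, as in \cite{HGL}. They also
arise in singular limits in which the acoustic waves disperse quickly. For the low Mach
number limit this was shown by Danchin \cite{D} and Fujii \cite{F} without capillarity, and
by Fujii and Li \cite{FL} for planar capillary fluids.

Song \cite{Song} treated the limit $\kappa\to\infty$. His main theorem gives a global
solution for large critical data whenever $\kappa$ is large and the incompressible system
\begin{equation}\tag{INS}\label{INS}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla\pi=0,\qquad\div v=0
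\end{equation}
has a global solution starting from the divergence-free part of the initial velocity. It
also gives rates of convergence to $v$. His method was adapted to a two-fluid model in
\cite{SWYZ}.

Our purpose is to give a simpler proof of that theorem, \cite[Theorem 2.1]{Song}, with a
better rate. The subsequent decay result, \cite[Theorem 2.2]{Song}, is not discussed. We use
no result of \cite{Song}. The outside tools are basic Littlewood--Paley theory, elementary
bounds for oscillatory integrals, and the Keel--Tao theorem.

\section{Reformulation and main results}

We normalize $P'(1)=\mu(1)=\lambda(1)=m(1)=1$ as in \cite{Song}, and put
\[
\epsilon=\kappa^{-1/2}\le1,\qquad r=\int_1^\rho\sqrt{m(y)/y}\,dy,\qquad a=\epsilon^{-1}r .
\]
Regarding $\rho$ as a function of $r$, define
\[
\psi(r)=\sqrt{\rho m(\rho)}-1,\qquad G(r)=\frac{P'(\rho)}{\sqrt{\rho m(\rho)}}-1,\qquad
b=\epsilon^{-1}\psi(r).
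\]
Both $\psi$ and $G$ are smooth near $r=0$ and vanish there. Since
$m\Delta\rho+\frac12m'|\nabla\rho|^2=(1+\psi)\Delta r+\frac12|\nabla r|^2$, system
\eqref{NSK} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_ta+(\epsilon^{-1}+b)\div u=-u\cdot\nabla a,\\
&\partial_tu-\bar{\mathcal A}u+\epsilon\nabla a-\nabla\big((\epsilon^{-1}+b)\Delta a\big)
=-u\cdot\nabla u+\mathcal R-G(r)\nabla r+\tfrac12\nabla|\nabla a|^2,
\end{aligned}\right.
\end{equation}
with data $(a_0,u_0)$. Here $\bar{\mathcal A}=\Delta+2\nabla\div$, and
\begin{equation}\label{R}
\mathcal R=\rho^{-1}\mathcal Au-\bar{\mathcal A}u
=R_1(r)\nabla^2u+R_2(r)(\nabla r\otimes\nabla u),\qquad R_1(0)=0,
\end{equation}
for smooth matrices $R_1,R_2$. This is the system of \cite{Song}, with the signs of the
convection and pressure terms, and the term $(\rho^{-1}-1)\bar{\mathcal A}u$, restored from
\eqref{NSK}.

Let $\cQ=\nabla\Delta^{-1}\div$ and $\cP=\mathrm{Id}-\cQ$. For $k=0,1,2$ let $\|\cdot\|_k$ be
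the norm of $B_k=\dot B^{d/2-1+k}_{2,1}$, and set
\[
E_T=C([0,T];B_0)\cap L^1(0,T;B_2),\qquad
\|f\|_{E_T}=\sup_{[0,T]}\|f\|_0+\int_0^T\|f\|_2\,dt .
\]
We write $\|f\|_{E_\infty}=\sup_T\|f\|_{E_T}$. Fix an exponent $p$ such that
\begin{equation}\label{pair}
2<p<\infty,\qquad\delta:=\frac d4\Big(\frac12-\frac1p\Big)\le\frac14 .
\end{equation}
All constants may depend on $d,p$ and the functions $P,\mu,\lambda,m$. Constants implied by
$\lesssim$ depend on nothing else; in particular they are independent of $\kappa$ and $T$.

\begin{thm}\label{main}
Let $d\ge2$ and $(a_0,\nabla a_0,u_0)\in B_0$. Assume that \eqref{INS} has a solution $v$,
with $v(0)=\cP u_0$, that belongs to $E_T$ for every $T<\infty$. Then
$\|v\|_{E_\infty}<\infty$.

Moreover, for all $M,V>0$ there are constants $\kappa_0$ and $C$, depending only on $M$ and
$V$, with the following property. If
\[
\kappa\ge\kappa_0,\qquad\|(\kappa^{-1/2}a_0,\nabla a_0,u_0)\|_0\le M,\qquad
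\|v\|_{E_\infty}\le V,
\]
then \eqref{sys} has a unique solution such that $(\kappa^{-1/2}a,\nabla a,u)\in E_T$ for
every $T<\infty$. It satisfies $\|(\kappa^{-1/2}a,\nabla a,u)\|_{E_\infty}\le C$ and
\begin{equation}\label{rate}
\|(\kappa^{-1/2}a,\nabla a,\cQ u)\|_{\widetilde L^2(\R_+;\dot B^{d/p}_{p,1})}
+\|\cP u-v\|_{E_\infty}\le C\kappa^{-\delta}.
\end{equation}
\end{thm}

\begin{rem}
For fixed data take $M=\|(a_0,\nabla a_0,u_0)\|_0$. Condition \eqref{pair} allows
$(\delta,p)=(\frac14,\frac{2d}{d-2})$ if $d\ge3$, and
$(\delta,p)=(\frac14-\theta,\frac1{2\theta})$ with $0<\theta<\frac14$ if $d=2$. Hence
Theorem~\ref{main} contains \cite[Theorem 2.1]{Song}, where the rate for $\cP u-v$ is
$\kappa^{-\delta/2}$.
\end{rem}

\begin{rem}
Two parts of this paper supply steps that are not carried out in \cite{Song}. The local
existence result quoted there requires $a_0$ to be small in $B_1$, so we prove one that does
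not (Lemma~\ref{local}). Also, the bound $\|v\|_{E_\infty}<\infty$ enters there as an
assumption, in \cite[Lemma 3.2]{Song}. We deduce it from the stated hypothesis in
Section~\ref{sec:v}, which is independent of the rest of the proof.
\end{rem}

\subsection{Strategy}

We replace $u$ by the effective velocity $w=u+\frac32\nabla r$. Add $\frac32\epsilon\nabla$
of the first equation of \eqref{sys} to the second one. With $q=\nabla a$, this gives the
equivalent system
\begin{equation}\label{aw}
\left\{\begin{aligned}
&\partial_ta-\tfrac32\Delta a+(\epsilon^{-1}+b)\div w=f,\\
&\partial_tw-\Delta w-\tfrac12\nabla\div w+\epsilon\nabla a
-\nabla\big((\epsilon^{-1}+b)\Delta a\big)=g,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{fg}
\begin{aligned}
f&=-u\cdot q+\tfrac32\psi(r)\div q,\\
g&=-u\cdot\nabla u+\mathcal R-G(r)\nabla r
+\nabla\big(\tfrac12|q|^2-\tfrac32u\cdot\nabla r-\tfrac32\psi(r)\div u-\tfrac94\Delta r\big).
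\end{aligned}
\end{equation}
We identify the pairs $(a,w)$ and $(f,g)$ with the triples
\[
W=(r,q,w)=(\epsilon a,\nabla a,w),\qquad F=(\epsilon f,\nabla f,g).
\]
Every triple below comes from a real-valued pair in this way, which is a closed linear
condition. Since $u=w-\frac32\epsilon q$, the norms of $W$ and of
$(\epsilon a,\nabla a,u)$ are uniformly equivalent, and $\cP w=\cP u$. System \eqref{aw} reads
\begin{equation}\label{W}
\partial_tW+\bL W+\bK_bW=F,
\end{equation}
where
\begin{align*}
\bL W&=\big(-\tfrac32\Delta r+\div w,\ -\tfrac32\Delta q+\epsilon^{-1}\nabla\div w,\
-\Delta w-\tfrac12\nabla\div w+\nabla r-\epsilon^{-1}\nabla\div q\big),\\
\bK_bW&=\big(\epsilon b\div w,\ \nabla(b\div w),\ -\nabla(b\div q)\big).
\end{align*}

Three observations shorten the proof.
\begin{itemize}
\item Both equations of \eqref{aw} have diffusion, so the plain $L^2$ energy gives parabolic
smoothing without cross terms. The coefficient $\frac32$ is chosen so that, for $b=0$, the
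acoustic part is exactly one scalar complex equation.
\item The Strichartz space $S=\dot B^{d/p}_{p,1}$ acts on $B_0$ by multiplication. This
bounds all nonlinear terms at once and gives the Serrin-type estimate
$\|W\|_{E_T}\lesssim M\exp(C\|W\|_{L^2_T(S)}^2)$. The exponent need only be bounded. Thus we
never have to show that terms such as $\cP u\cdot\nabla a$ are small, which in \cite{Song}
takes a paraproduct splitting and a second Strichartz norm.
\item When the convection term is written with the vorticity, $\cQ u$ enters the equation
for $\cP u$ without derivatives. So $\cP u-v$ inherits the full Strichartz rate.
\end{itemize}

Several ingredients are borrowed. The unknown $a$, the cancellation between the two
quasilinear terms, the use of dispersion and the comparison with $v$ are all in \cite{Song};
the first two go back to the Euler--Korteweg theory \cite{BDD}. Effective velocities
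originate in \cite{BD} and were applied to capillary fluids in \cite{J,H}. The Strichartz
estimate is due to Gustafson, Nakanishi and Tsai \cite{GNT}. Gronwall arguments around a
large incompressible flow appear in \cite{D,FL}.

Section 3 proves the existence, uniqueness and convergence statements. The Appendix proves
the auxiliary inequalities and the bound on $v$.

\section{The global well-posedness and incompressible limit}

Write $f_j=\ddj f$ for the dyadic blocks. The Cauchy--Schwarz and Bernstein inequalities give
\begin{equation}\label{emb}
\|f\|_1^2\le\|f\|_0\|f\|_2,\qquad
\|f\|_{L^\infty}\lesssim\|f\|_S\lesssim\|f\|_1\approx\|\nabla f\|_0 .
\end{equation}
In particular $\|f\|_{L^2_T(B_1)}\le\|f\|_{E_T}$. The spaces $B_1$ and $S$ are algebras. We
also use the following standard inequalities, proved in Section~\ref{sec:prod}:
\begin{gather}
\|fg\|_0\lesssim\|f\|_S\|g\|_0,\label{prod}\\
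\sum_j2^{jd/2}\|[\ddj,f]g\|_{L^2}\lesssim\|\nabla f\|_S\|g\|_0,\label{comm}\\
\|(A(r)-A(r'))f\|_X\lesssim\|r-r'\|_1\|f\|_X,\qquad X\in\{B_0,S\}.\label{comp}
\end{gather}
In \eqref{comp}, $A$ is any of the finitely many smooth coefficients met below, and $r,r'$
are small in $B_1$. Finally, let $f\in E_T$. Since
$\gamma\|f\|_1\le\frac12\|f\|_2+\frac12\gamma^2\|f\|_0$, Gronwall's lemma shows that
\begin{equation}\label{gron}
\|f\|_{E_t}\le\alpha+\int_0^t\gamma\|f\|_1\,dt'\ \text{ for all }t\le T
\quad\Longrightarrow\quad\|f\|_{E_T}\le2\alpha\exp\int_0^T\gamma^2\,dt .
\end{equation}

\subsection{A priori estimates}

Let $Z=(r,q,\cQ w)$ be the acoustic part of $W$. We assume the bounds by $M$ and $V$ in
Theorem~\ref{main}.

\begin{prop}\label{apriori}
There are $K,\epsilon_0,C_*>0$, depending only on $M$ and $V$, such that $\|W(0)\|_0\le K/2$
and the following holds. If $\epsilon\le\epsilon_0$ and $W\in E_T$ solves
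\eqref{aw}--\eqref{fg} with $\|W\|_{E_T}\le K$, then
\[
\|W\|_{E_T}\le K/2,\qquad
\|(Z,\cQ u)\|_{\widetilde L^2_T(S)}+\|\cP u-v\|_{E_T}\le C_*\epsilon^{2\delta}.
\]
\end{prop}

\begin{proof}
Steps 1 and 2 are linear. In them $W\in E_T$ solves \eqref{W} with an arbitrary
$F\in L^1_T(B_0)$ and an arbitrary real function $b$ such that
$\bb:=(\epsilon b,\nabla b)\in L^\infty_T(B_0)\cap L^2_T(S)$. By \eqref{prod} and the algebra
property of $B_1$,
\begin{equation}\label{K}
\|\bK_bW\|_0\lesssim\|\bb\|_0\|W\|_2 .
\end{equation}

\medskip\noindent\emph{Step 1: Dissipative estimate.}
Apply $\ddj$ to \eqref{W} and take the $L^2$ inner product with $W_j$. The coupling terms in
$\bL$ are skew-symmetric, so $\langle\bL W_j,W_j\rangle\ge\|\nabla W_j\|_{L^2}^2$. In the
contribution of $\bK_b$, the two terms $\pm\int b\div w_j\div q_j$ cancel. What remains is
\[
\langle\ddj\bK_bW,W_j\rangle=\langle\ddj(\epsilon b\div w),r_j\rangle
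-\langle[\ddj,b]\div w,\div q_j\rangle+\langle[\ddj,b]\div q,\div w_j\rangle .
\]
Hence, for some $c>0$,
\[
\frac d{dt}\|W_j\|_{L^2}+c4^j\|W_j\|_{L^2}\lesssim\|F_j\|_{L^2}
+\|\ddj(\epsilon b\div w)\|_{L^2}+2^j\|[\ddj,b]\nabla W\|_{L^2}.
\]
Integrate in time, multiply by $2^{j(d/2-1)}$ and sum. By \eqref{prod} and \eqref{comm}, for
$t\le T$,
\begin{equation}\label{energy}
\|W\|_{E_t}\lesssim\|W(0)\|_0+\|F\|_{L^1_t(B_0)}+\int_0^t\|\bb\|_S\|W\|_1\,dt' .
\end{equation}
Only the cancellation has been used, and $b$ need not be small.

\medskip\noindent\emph{Step 2: Dispersive estimate.}
We claim that
\begin{equation}\label{disp}
\|Z\|_{\widetilde L^2_T(S)}\lesssim\epsilon^{2\delta}
\big(\|W(0)\|_0+\|F-\bK_bW\|_{L^1_T(B_0)}\big).
\end{equation}
Moving $\bK_bW$ to the right-hand side, we may assume $b=0$. Put
\[
\Lambda=\sqrt{-\Delta},\qquad J=\sqrt{\epsilon^2-\Delta},\qquad\omega=\epsilon^{-1}\Lambda J,
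\qquad z=Ja+i\Lambda^{-1}\div w .
\]
Then \eqref{aw} is equivalent to
\begin{equation}\label{z}
\partial_tz-\tfrac32\Delta z-i\omega z=Jf+i\Lambda^{-1}\div g,\qquad
\partial_t\cP w-\Delta\cP w=\cP g .
\end{equation}
We use the Strichartz estimate of \cite{GNT}, which is reproved in Section~\ref{sec:str}:
\begin{equation}\label{str}
\|e^{it\omega}\phi_j\|_{L^{1/(2\delta)}(\R;L^p)}\lesssim\epsilon^{2\delta}\|\phi_j\|_{L^2}.
\end{equation}
On the $j$-th block, $e^{\frac32t\Delta}$ has norm $\lesssim e^{-c4^jt}$ in $L^p$
\cite[Lemma 2.4]{BCD}. H\"older's inequality in time therefore gives
\[
\|e^{t(\frac32\Delta+i\omega)}\phi_j\|_{L^2(\R_+;L^p)}
\lesssim\epsilon^{2\delta}2^{-j(1-4\delta)}\|\phi_j\|_{L^2},\qquad
1-4\delta=\tfrac dp-\big(\tfrac d2-1\big).
\]
So the semigroup maps $B_0$ into $\widetilde L^2(\R_+;S)$ with norm
$\lesssim\epsilon^{2\delta}$. By Plancherel's theorem, the datum and the source of the
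$z$-equation are bounded in $B_0$ by $\|W(0)\|_0$ and $\|F\|_0$. Finally, $Z$ is the real
part of $(\epsilon J^{-1},\nabla J^{-1},i\nabla\Lambda^{-1})z$. These multipliers commute
with the semigroup and are uniformly bounded on $L^2$. Duhamel's formula and Minkowski's
inequality now give \eqref{disp}.

\medskip\noindent\emph{Step 3: Nonlinear estimates.}
From now on $b=b(W)=\epsilon^{-1}\psi(r)$, and $F=F(W)$ is given by \eqref{fg}. Expand the
derivatives, using $\nabla r=\epsilon q$, $u=w-\frac32\epsilon q$ and $\psi(0)=G(0)=0$. This
yields
\begin{equation}\label{form}
\begin{gathered}
F(W)=A_1(r)(W\otimes\nabla W)+A_2(r)\nabla^2W,\qquad|A_2(0)|\lesssim\epsilon,\\
\bb(W)=(\psi(r),\psi'(r)q)=A_3(r)W,
\end{gathered}
\end{equation}
with matrices $A_i$ that are smooth in $r$ and polynomial in $\epsilon$. Indeed, every
second-order term has a factor $\psi(r)$ or $R_1(r)$, except
$\frac94\nabla\Delta r=\frac94\epsilon\Delta q$. Note also that
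$\|r\|_1\lesssim\epsilon\|W\|_0$. So if $\epsilon\|W\|_0$ is below a fixed small constant
$c_1$, then \eqref{prod} and \eqref{comp}, applied to \eqref{form} and \eqref{R}, give
\begin{gather}
\|F(W)\|_0\lesssim\|W\|_S\|W\|_1+\epsilon(1+\|W\|_0)\|W\|_2,\label{N1}\\
\|\bb(W)\|_X\lesssim\|W\|_X\quad(X=B_0,S),\qquad
\|\mathcal R\|_0\lesssim\epsilon\|W\|_0\|W\|_2 .\label{N2}
\end{gather}

\medskip\noindent\emph{Step 4: Convergence rates.}
Let $K\ge1$ be arbitrary for the moment. Assume $\|W\|_{E_T}\le K$ and $\epsilon K\le c_1$,
and write $C_K$ for constants depending on $K,M,V$. By \eqref{K}, \eqref{N1} and \eqref{N2},
$\|F-\bK_bW\|_{L^1_T(B_0)}\lesssim K^2$. Since $\cQ u=\cQ w-\frac32\epsilon q$, estimate
\eqref{disp} gives
\begin{equation}\label{Zrate}
\|(Z,\cQ u)\|_{\widetilde L^2_T(S)}\le C_K\epsilon^{2\delta}.
\end{equation}

Next let $h=\cP u-v$ and $\Omega(u)_{ik}=\partial_ku_i-\partial_iu_k$. Then
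$u\cdot\nabla u=\Omega(u)u+\frac12\nabla|u|^2$ and $\Omega(\cQ u)=0$. Apply $\cP$ to the
second equation of \eqref{sys}, which removes all gradients, and subtract \eqref{INS}. Since
$u=v+h+\cQ u$, we get
\[
\partial_th-\Delta h=\cP\big(\mathcal R-\Omega(u)\cQ u-\Omega(u)h-\Omega(h)v\big),\qquad h(0)=0 .
\]
Use \eqref{energy} for the triple $(0,0,h)$ with $b=0$, and then \eqref{prod} and \eqref{N2}:
\[
\|h\|_{E_t}\lesssim\epsilon K^2+K\|\cQ u\|_{L^2_T(S)}+\int_0^t(\|u\|_1+\|v\|_1)\|h\|_1\,dt' .
\]
We have $\epsilon\le\epsilon^{2\delta}$ and $\|(u,v)\|_{L^2_T(B_1)}\lesssim K+V$. Hence
\eqref{gron} and \eqref{Zrate} give
\begin{equation}\label{hrate}
\|\cP u-v\|_{E_T}\le C_K\epsilon^{2\delta}.
\end{equation}

\medskip\noindent\emph{Step 5: Choice of $K$.}
Take $\epsilon$ small in terms of $K,M,V$. Since $W=Z+(0,0,h)+(0,0,v)$, estimates
\eqref{Zrate} and \eqref{hrate} give $\|W\|_{L^2_T(S)}\lesssim1+V$. By \eqref{energy},
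\eqref{N1} and \eqref{N2},
\[
\|W\|_{E_t}\lesssim M+\int_0^t\|W\|_S\|W\|_1\,dt'+\epsilon K\|W\|_{E_t}.
\]
Absorb the last term and apply \eqref{gron}. This gives
$\|W\|_{E_T}\le C_1Me^{C_1(1+V)^2}$, where $C_1$ does not depend on $K$. We may assume that
also $\|W(0)\|_0\le C_1M$. Choose $K=1+2C_1Me^{C_1(1+V)^2}$, and then choose $\epsilon_0$.
\end{proof}

\subsection{Bootstrap and continuation argument}

We first note that the linear problem of Step 1 is uniquely solvable in $E_T$ for every
datum in $B_0$. For $b=0$ this follows from Duhamel's formula in \eqref{z}. For the
coefficients $\theta b$, $0\le\theta\le1$, estimates \eqref{energy} and \eqref{gron} give
uniqueness and a bound independent of $\theta$. By \eqref{K}, $\bK_b$ is bounded from $E_T$
to $L^1_T(B_0)$. A Neumann series therefore carries solvability from $\theta=0$ to
$\theta=1$ in finitely many equal steps.

\begin{lem}\label{local}
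There is $c_2>0$ such that, if $\epsilon(1+\|W_0\|_0)\le c_2$, then \eqref{aw}--\eqref{fg}
has a solution in $E_\tau$ with datum $W_0$, for some $\tau>0$. Any two such solutions agree
near $t=0$.
\end{lem}

\begin{proof}
Let $\bar W$ solve $\partial_t\bar W+\bL\bar W=0$ with datum $W_0$, and put
$\bar b=b(\bar W)$. We rewrite the system as
\[
\partial_tW+\bL W+\bK_{\bar b}W=H(W):=F(W)+\bK_{\bar b-b(W)}W .
\]
Let $\Gamma(W)$ solve the linear problem with coefficient $\bar b$, source $H(W)$ and datum
$W_0$. Let $\mathcal B$ be the closed ball in $E_\tau$ with center $\bar W$ and radius
$\eta\le1$. Take $\tau$ so small that
$\|\bar W\|_{L^2_\tau(B_1)}+\|\bar W\|_{L^1_\tau(B_2)}\le\eta$. By \eqref{energy}, every
$W\in\mathcal B$ then satisfies
\[
\|W\|_{L^2_\tau(B_1)}+\|W\|_{L^1_\tau(B_2)}\le3\eta,\qquad\epsilon(1+\|W\|_0)\lesssim c_2 .
\]

Let $W,W'\in\mathcal B$ and $Y=W-W'$. Apply \eqref{prod} and \eqref{comp} to \eqref{form},
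and use $\epsilon\|W'\|_1^2\lesssim\|W'\|_2$. For small $c_2$ we obtain
$\|\bb(W)-\bb(W')\|_0\lesssim\|Y\|_0$ and
\[
\|F(W)-F(W')\|_0\lesssim(\|W\|_1+\|W'\|_1)\|Y\|_1+\|W'\|_2\|Y\|_0+c_2\|Y\|_2 .
\]
The rest of $H(W)-H(W')$ is $\bK_{\bar b-b(W)}Y+\bK_{b(W')-b(W)}W'$. By \eqref{K}, its $B_0$
norm is $\lesssim\eta\|Y\|_2+\|Y\|_0\|W'\|_2$. Since
$\|\bb(\bar W)\|_{L^2_\tau(S)}\lesssim1$, estimates \eqref{energy} and \eqref{gron} give
\[
\|\Gamma(W)-\Gamma(W')\|_{E_\tau}\lesssim(\eta+c_2)\|W-W'\|_{E_\tau}.
\]
Fix $\eta$ and $c_2$ so that the Lipschitz constant is at most $\frac12$.

The difference $\Gamma(\bar W)-\bar W$ solves the linear problem with zero datum and source
$F(\bar W)-\bK_{\bar b}\bar W\in L^1_\tau(B_0)$. Its norm is therefore at most $\eta/2$ for
small $\tau$. Thus $\Gamma$ is a contraction of $\mathcal B$, and its fixed point is a
solution. Conversely, any solution with datum $W_0$ satisfies $\|W-\bar W\|_{E_\tau}\to0$ as
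$\tau\to0$. For small $\tau$ it lies in $\mathcal B$, so it is this fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma~\ref{vglobal} below. Take $K$ and $\epsilon_0$ from
Proposition~\ref{apriori}. Choose $\kappa_0$ so that $\epsilon\le\epsilon_0$ and
$\epsilon(1+K)\le c_2$ for all $\kappa\ge\kappa_0$.

A solution with $\|W\|_{E_T}\le K$ coincides with every solution in $E_T$ that has the same
datum. Indeed, the set of times up to which they agree is closed by continuity and open by
Lemma~\ref{local}.

Let $T^*$ be the supremum of the times $T$ for which a solution with $\|W\|_{E_T}\le K$
exists. Lemma~\ref{local} and $\|W(0)\|_0\le K/2$ give $T^*>0$. By
Proposition~\ref{apriori}, $\|W\|_{E_T}\le K/2$ for all $T<T^*$. Suppose that $T^*<\infty$.
Then \eqref{W}, \eqref{K}, \eqref{N1} and \eqref{N2} show that
$\partial_tW\in L^1(0,T^*;B_0)$. So $W(t)$ has a limit in $B_0$ as $t\to T^*$, of norm at most
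$K/2$. Lemma~\ref{local} extends $W$ beyond $T^*$, and the bound $\|W\|_{E_T}\le K$ persists
for a short time by continuity. This is a contradiction, so $T^*=\infty$.
Proposition~\ref{apriori} now gives \eqref{rate}, because
$\epsilon^{2\delta}=\kappa^{-\delta}$.
\end{proof}

\section{Appendix}

\subsection{Homogeneous Besov spaces}

We use the homogeneous blocks $\ddj$ and the cut-offs $\dot S_j=\sum_{k<j}\dot\Delta_k$ of
\cite[Chapter 2]{BCD}, and the norms
\[
\|f\|_{\dot B^\sigma_{p,l}}=\big\|\big(2^{j\sigma}\|f_j\|_{L^p}\big)_j\big\|_{\ell^l},\qquad
\|f\|_{\widetilde L^2_T(S)}=\sum_j2^{jd/p}\|f_j\|_{L^2_T(L^p)}\ge\|f\|_{L^2_T(S)} .
\]
Put $s=d/2-1$. Condition \eqref{pair} gives $d/p\ge s$ and $s+d/p>0$. The algebra property
of $B_1$ and $S$ is \cite[Corollary 2.54]{BCD}.

\subsection{Product, commutator and composition estimates}\label{sec:prod}

\begin{proof}[Proof of \eqref{prod}]
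Use Bony's decomposition $fg=\dot T_fg+\dot T_gf+\dot R(f,g)$. First,
$\|\dot T_fg\|_0\lesssim\|f\|_{L^\infty}\|g\|_0$. Next, let $1/p_*=1/2-1/p$. Since $d/p\ge s$,
Bernstein's inequality gives $\|\dot S_{j-1}g\|_{L^{p_*}}\lesssim2^{j(d/p-s)}\|g\|_0$, and
H\"older's inequality then bounds $\dot T_gf$. Finally, the same two inequalities give
\[
2^{js}\|\ddj\dot R(f,g)\|_{L^2}\lesssim2^{j(s+d/p)}\sum_{k\ge j-4}\ \sum_{|k'-k|\le1}
\|f_k\|_{L^p}\|g_{k'}\|_{L^2}.
\]
The sum over $j$ is $\lesssim\|f\|_S\|g\|_0$, because $s+d/p>0$.
\end{proof}

\begin{proof}[Proof of \eqref{comm}]
Split $f=\dot S_{j-3}f+\sum_{k\ge j-3}f_k$. The commutator $[\ddj,\dot S_{j-3}f]$ acts only
on the blocks $g_k$ with $|k-j|\le2$. By the mean value theorem its norm on $L^2$ is
$\lesssim2^{-j}\|\nabla f\|_{L^\infty}$. The same quantity bounds
$\sum_{k\ge j-3}\|f_k\|_{L^\infty}$. Hence
\[
2^j\|[\ddj,f]g\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\sum_{|k-j|\le2}\|g_k\|_{L^2}
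+\sum_{k\ge j-3}2^k\|\ddj(f_kg)\|_{L^2}.
\]
Multiply by $2^{js}$ and sum over $j$. By \eqref{prod}, the last term contributes at most
$\sum_k2^k\|f_kg\|_0\lesssim\|\nabla f\|_S\|g\|_0$.
\end{proof}

\begin{proof}[Proof of \eqref{comp}]
If $A$ is smooth and $r$ is small in $B_1$, then $\|A(r)-A(0)\|_1\lesssim\|r\|_1$ by
\cite[Theorem 2.61]{BCD}. Apply this to $A'$ in the identity
$A(r)-A(r')=(r-r')\int_0^1A'(r'+\theta(r-r'))\,d\theta$. It gives
$\|A(r)-A(r')\|_1\lesssim\|r-r'\|_1$. Since $B_1\subset S$, and $S$ acts by multiplication
on $B_0$ and on itself, \eqref{comp} follows.
\end{proof}

\subsection{Proof of the Strichartz estimate}\label{sec:str}

The theorem of Keel and Tao \cite[Theorem 1.2]{KT} contains the following statement. Suppose
that the operators $U(t)$ are uniformly bounded on $L^2$ and that
$\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}$. Then
$\|U(t)\phi\|_{L^\gamma(\R;L^p)}\lesssim\|\phi\|_{L^2}$ whenever $2\le p<\infty$ and
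$\frac1\gamma=\frac d2(\frac12-\frac1p)\le\frac12$.

We apply it to $U(t)=e^{it\Lambda J}\chi(2^{-j}\Lambda)$, where
$\chi\in C_c^\infty(0,\infty)$ is real and $\chi(2^{-j}\Lambda)\ddj=\ddj$. Here
$1/\gamma=2\delta$, and the substitution $t\mapsto t/\epsilon$ yields \eqref{str}. After
rescaling the frequency by $2^j$, the decay hypothesis reduces to the bound
\[
|I|\lesssim\tau^{-d/2},\qquad
I=\int_{\R^d}e^{i(x\cdot\xi+\tau\Phi(|\xi|))}\chi^2(|\xi|)\,d\xi,\qquad
\Phi(y)=y\sqrt{\beta^2+y^2},
\]
uniformly in $x\in\R^d$, $\tau>0$ and $\beta=2^{-j}\epsilon$.

Put $N=1+\beta$. On the support of $\chi$ we have $\Phi'\approx N$ and
$|\Phi^{(k)}|\le C_kN$, while
$\Phi''=y(3\beta^2+2y^2)(\beta^2+y^2)^{-3/2}\approx N^{-1}$. Let $c>0$ be small. If
$|x|\le c\tau N$, the gradient of the phase has size $\tau N$. Integration by parts gives
$|I|\lesssim\min(1,(\tau N)^{-d})\le\tau^{-d/2}$.

If $|x|>c\tau N$, use polar coordinates and two facts from \cite[Chapter VIII]{St}. The
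Fourier transform of the measure on the unit sphere, at radius $y$, has the form
$\sum_\pm e^{\pm iy}h_\pm(y)$ with $|h_\pm|+y|h_\pm'|\lesssim y^{-(d-1)/2}$. Van der Corput's
lemma gives $|\int e^{i\Theta}h\,dy|\lesssim(\min|\Theta''|)^{-1/2}\|h'\|_{L^1}$ for $h$
compactly supported in an interval, the minimum being taken over that interval. Therefore
\[
|I|\lesssim(\tau/N)^{-1/2}|x|^{-(d-1)/2}\lesssim\tau^{-d/2}N^{1-d/2}\le\tau^{-d/2}.
\]
This proves \eqref{str}.\qed

\subsection{The global norm of the incompressible flow}\label{sec:v}

The next lemma is known for $d=2$ \cite{DM} and for $d=3$ \cite{GIP}. We know of no reference
for general $d$. The proof rests on the familiar estimate of the energy flux through a
frequency shell; compare \cite{CS}.

\begin{lem}\label{vglobal}
If $v$ solves \eqref{INS} and $v\in E_T$ for all $T<\infty$, then $\|v\|_{E_\infty}<\infty$.
\end{lem}

\begin{proof}
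For $0<\theta\le1$, Bony's decomposition gives
$\|v\otimes v\|_1\lesssim\|v\|_{\dot B^{-\theta}_{\infty,\infty}}\|v\|_{\dot B^{d/2+\theta}_{2,1}}$.
Let $E$ be the analogue of $E_T$ on $[t_*,T]$. The heat estimate and interpolation give
\[
\|v\|_E\lesssim\|v(t_*)\|_0
+\|v\|_{L^{2/(1-\theta)}(t_*,\infty;\dot B^{-\theta}_{\infty,\infty})}\|v\|_E .
\]
It suffices to make the coefficient of $\|v\|_E$ small. If $d=2$, the energy identity gives
$v\in L^4(\R_+;\dot H^{1/2})\subset L^4(\R_+;\dot B^{-1/2}_{\infty,\infty})$, so we take
$\theta=\frac12$ and $t_*$ large.

Let $d\ge3$, so that $s>0$, and take $\theta=1$. Write $v=\ell^j+v^j$, where $\ell^j$ and
$v^j$ carry the frequencies $|\xi|\le2^j$ and $|\xi|>2^j$ respectively. Put
$e_j=2^{js}\|v^j\|_{L^2}$ and $\bar e_j=\sup_{k\le j}e_k$. Then
\[
e_j\le2^se_{j-1},\qquad\|\widehat{\ell^j}\|_{L^1}\lesssim2^j\bar e_{j-1},\qquad
\|v\|_{\dot B^{-1}_{\infty,\infty}}\lesssim\sup_je_j .
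\]
Since $s>0$ and $v$ is continuous with values in $B_0$, we also have $\bar e_j\to0$ as
$j\to-\infty$, uniformly on bounded time intervals. Now decompose
\[
v\cdot\nabla v=v\cdot\nabla v^j+v^{j-1}\cdot\nabla\ell^j
+\ell^{j-1}\cdot\nabla(\ell^j-\ell^{j-1})+\ell^{j-1}\cdot\nabla\ell^{j-1}.
\]
The first term is orthogonal to $v^j$, and the last one has no frequency above $2^j$. The
other two are bounded in $L^2$ by $C2^j\|\widehat{\ell^j}\|_{L^1}\|v^{j-1}\|_{L^2}$. The
energy estimate for $v^j$ therefore gives
\begin{equation}\label{flux}
e_j'+4^je_j\le C_04^j\,\bar e_{j-1}^{\,2}.
\end{equation}

Let $0<\eta\le1/(2C_0)$, and choose $j_0$ with $\bar e_{j_0}(0)\le\eta/2$. Set $t_j=0$ for
$j\le j_0$ and $t_j=t_{j-1}+4^{-j}\log2^{s+1}$ for $j>j_0$. Then $t_*=\sup_jt_j$ is finite.
Fix $T>t_*$. We claim that $\bar e_j\le\eta$ on $[t_j,T]$ for every $j$. This holds for all
sufficiently negative $j$. If it holds for $j-1$, then \eqref{flux} gives, for $t\in[t_j,T]$,
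\[
e_j(t)\le e^{-4^j(t-t_{j-1})}e_j(t_{j-1})+C_0\eta^2\le\eta .
\]
For the last inequality we used $e_j(0)\le\eta/2$ if $j\le j_0$, and
$e_j(t_{j-1})\le2^s\eta$ if $j>j_0$. The claim follows by induction. Since $t_*$ does not
depend on $T$, we get $\|v(t)\|_{\dot B^{-1}_{\infty,\infty}}\lesssim\eta$ for all
$t\ge t_*$. Taking $\eta$ small completes the proof.
\end{proof}

\end{document}
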